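\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb T^3}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
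\newcommand{\sY}{\mathsf Y}

\begin{document}

\title[Regularity in terms of the temperature alone]{Conditional regularity of compressible heat-conducting fluids in terms of the temperature alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes--Fourier equations for an ideal gas with constant transport coefficients and positive bulk viscosity. Nash's conjecture, proved by Feireisl, Wen and Zhu, says that a solution stays regular as long as both density and temperature are bounded. We prove a criterion that makes no assumption on the density or the velocity. In a periodic box, a strong solution can be continued as long as $\log\vt$ is bounded and equicontinuous and $\nabla\vt$ satisfies a scale-invariant condition of Ladyzhenskaya--Prodi--Serrin type. In particular, at a singular time $\nabla\log\vt$ must become unbounded in $L^r$ for every $r>3$.

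For a gas enclosed by a viscoelastic shell it follows that, under the same condition on the temperature, the solution can only break down if it does so at the shell.
\end{abstract}

\maketitle

\section{Introduction}

The state of a viscous heat-conducting gas is given by its density, velocity and temperature. Smooth solutions exist for a short time and may then break down, so one would like to know which of the three fields has to be watched in order to detect a singularity. The known answers include an assumption on the density or on the velocity, because this is how one keeps control of the continuity equation, which has no smoothing effect. We show that, away from boundaries, it is enough to watch the temperature.

\subsection{The problem}
The density $\rho$, the velocity $\bv$ and the absolute temperature $\vt$ satisfy
\begin{equation}\label{eq:NSF}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho\bv)=0,\\
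&\partial_t(\rho\bv)+\Div(\rho\bv\otimes\bv)=\Div\boldsymbol\tau,\\
&c_v\partial_t(\rho\vt)+c_v\Div(\rho\vt\bv)=\kappa\Delta\vt+\boldsymbol\tau:\nabla\bv,
\end{aligned}\right.
\end{equation}
where
\[
\boldsymbol\tau=\mathbb S(\nabla\bv)-p\,\mathbb I,\qquad
\mathbb S(\nabla\bv)=\mu(\nabla\bv+\nabla\bv^\intercal)+\lambda\Div\bv\,\mathbb I,\qquad p=\rho\vt .
\]
The coefficients are arbitrary constants with
\begin{equation}\label{eq:coeff}
\mu>0,\qquad \lambda+\tfrac23\mu>0,\qquad \kappa>0,\qquad c_v>0 .
\end{equation}
We consider two settings. In the first, \eqref{eq:NSF} is posed on a flat torus $\T$. In the second, which is that of Breit and Ngougoue Ngougoue \cite{BN}, the gas fills a bounded domain $\Omega_{\eta(t)}\subset\mathbb R^3$ enclosed by a shell with normal displacement $\eta$. The displacement solves
\begin{equation}\label{eq:shell}
\partial_t^2\eta-\partial_t\Delta\eta+\Delta^2\eta=\text{normal force exerted by }\boldsymbol\tau,
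\end{equation}
the gas adheres to the shell, and no heat flows through it. The precise form of \eqref{eq:shell} will play no role.

\subsection{The state of the art}
\textbf{Fixed domains:}
Nash \cite{Na} suggested that flows remain smooth unless gross singularities, such as infinities of temperature or density, appear. Fan, Jiang and Ou \cite{FJO} obtained regularity from $\vt\in L^\infty_{t,x}$ and $\nabla\bv\in L^1_tL^\infty_x$. Sun, Wang and Zhang \cite{SWZ} used bounds on $\rho$, $1/\rho$ and $\vt$, and Wen and Zhu \cite{WZ} bounds on $\rho$ and $\vt$. These three results restrict the ratio $\lambda/\mu$. Huang, Li and Wang \cite{HLW} and Huang and Li \cite{HL} combined Serrin's condition on $\bv$ with a bound on $\Div\bv$ or on $\rho$. Nash's conjecture was settled for all viscosities by Feireisl, Wen and Zhu \cite{FWZ}, who require a bounded density and an integrability condition on the temperature. Other equations of state and open systems are treated in \cite{ABC,CKS}.

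Some condition is needed. Implosions were constructed in \cite{MRRS} for isentropic gases, and they have very recently been announced for \eqref{eq:NSF} in \cite{Imp}. In the latter solutions density and temperature diverge together.

\textbf{Fluid-structure interactions:}
A Ladyzhenskaya--Prodi--Serrin criterion for an incompressible fluid coupled to \eqref{eq:shell} is given in \cite{BMSS}, and isentropic gases are studied in \cite{MN}. For \eqref{eq:NSF}--\eqref{eq:shell}, the paper \cite{BN} provides local strong solutions and a continuation criterion. Besides a geometric condition, that criterion requires Serrin's condition on $\rho^{1/2}\bv$, a bounded temperature, and $\nabla\rho,\nabla\bv,\nabla\vt\in L^2_tL^\infty_x$.

Each of these criteria assumes something about $\rho$ or $\bv$. We know of no earlier criterion that involves only $\vt$.

\subsection{Main results}
\textbf{Conditional regularity:}
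Theorem \ref{thm:main} states that a periodic strong solution extends beyond $T$ if $\log\vt$ is bounded and equicontinuous in space and
\[
\nabla\vt\in L^{\mathtt s}(0,T;L^{\mathtt r}),\qquad \frac1{\mathtt s}+\frac3{\mathtt r}\le1,\qquad 3<\mathtt r\le\infty .
\]
The borderline case is invariant under
\begin{equation}\label{eq:scaling}
(\rho,\bv,\vt)(t,x)\mapsto(\ell\rho,\bv,\vt)(\ell t,\ell x),\qquad \ell>0,
\end{equation}
which is the scaling of \eqref{eq:NSF} that preserves the size of the temperature. Theorem \ref{thm:shell} is the consequence for the shell problem.

\textbf{The method:}
Let $s=c_v\log\vt-\log\rho$ be the entropy. For the Euler equations the quantities $\int\rho e^{-ks}$, $k>0$, do not increase. They belong to Harten's family of entropies \cite{Ha}, which underlies Tadmor's minimum entropy principle \cite{Ta}, and they bound the density by the temperature. Heat conduction destroys this structure, cf.\ \cite{HFM}. It produces the term $\int e^{-ks}\vt^{-1}\Delta\vt$, which cannot be integrated by parts because $\nabla\rho$ is not under control.

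We get around this with the identity
\[
(2\mu+\lambda)\,\dot s=p-V,\qquad V=p-(2\mu+\lambda)\big(\Div\bv+c_v\dot\vt/\vt\big),
\]
where the dot is the material derivative. The function $V$ is built from the effective viscous flux and from $\dot\vt$, so it is one derivative smoother than $\rho$. Moreover, replacing $p$ by $V$ in the weight $e^{-ks}$ creates an error of the favourable sign. For the scale-invariant choice $k=2$, the resulting dissipation controls the nonlinear terms in Hoff's estimates \cite{Ho} for $\dot\bv$ and $\dot\vt$. Every term that remains contains a factor $\nabla\vt$. To absorb these terms we prove a Sobolev bound for the pressure. It is a nonlinear counterpart of the way Matsumura and Nishida \cite{MaNi} recover dissipation of the density from the momentum equation.

\section{Mathematical framework and main results}

\subsection{Strong solutions}
Let $0<T<\infty$. A \emph{strong solution} of \eqref{eq:NSF} on $[0,T)\times\T$ is a solution such that, for every $T'<T$, the functions $\rho$ and $\vt$ have positive lower bounds on $[0,T']\times\T$ and
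\begin{equation}\label{eq:class}
\begin{aligned}
\rho&\in C([0,T'];W^{3,2})\cap C^1([0,T'];W^{2,2}),\\
\bv,\vt&\in C([0,T'];W^{3,2})\cap L^2(0,T';W^{4,2})\cap W^{2,2}(0,T';L^2).
\end{aligned}
\end{equation}
This is the regularity used in \cite{BN}. We rely on the classical local theory \cite{MaNi,Va}: data in $W^{3,2}(\T)$ with positive density and temperature generate a unique strong solution, whose existence time is bounded from below in terms of the $W^{3,2}$-norm of the data and the lower bounds of density and temperature.

\subsection{Blow-up conditions}
Both of our assumptions concern the temperature only.
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} (\textbf{No extreme values and no jumps.}) There are constants with $0<\vt_-\le\vt\le\vt_+<\infty$, and the family $\{\vt(t,\cdot)\}_{t<T}$ is equicontinuous.
\item\label{A2} (\textbf{Serrin-type control of the heat flux.}) Either
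\[
\nabla\vt\in L^{\mathtt s}(0,T;L^{\mathtt r})\quad\text{with}\quad \frac1{\mathtt s}+\frac3{\mathtt r}\le1,\quad \mathtt r\in(3,\infty],
\]
or $\vt\in C([0,T];W^{1,3})$.
\end{enumerate}
We use \ref{A2} only through the following property: for each $\eps>0$ there is $b\in L^1(0,T)$ with
\begin{equation}\label{eq:split}
\int_{\{|\nabla\vt(t)|>b(t)\}}|\nabla\vt(t)|^3\,\mathrm dx\le\eps^3\qquad\text{for a.e. }t\in(0,T).
\end{equation}
For $\mathtt r<\infty$ take $b=(\eps^{-3}\|\nabla\vt\|_{L^{\mathtt r}}^{\mathtt r})^{1/(\mathtt r-3)}$, and for $\mathtt r=\infty$ take $b=\|\nabla\vt\|_{L^\infty}$. In the endpoint case a constant $b$ works, by equi-integrability.

The core of the paper is an estimate that is invariant under \eqref{eq:scaling}. We write $\dot f=\partial_tf+\bv\cdot\nabla f$.

\begin{theorem}\label{thm:acc}
Let \eqref{eq:coeff} hold and let $(\rho,\bv,\vt)$ be a strong solution on $[0,T)\times\T$ satisfying \ref{A1} and \ref{A2}. Then
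\[
\sup_{t<T}\int_{\T}\Big(\rho^3+|\nabla\bv|^3+|\nabla\vt|^3+\rho|\dot\bv|^2+\rho\dot\vt^2\Big)\,\mathrm dx
+\int_0^T\!\!\int_{\T}\Big(|\nabla\dot\bv|^2+|\nabla\dot\vt|^2+|\nabla\bv|^4+|\Delta\vt|^2\Big)\,\mathrm dx\,\mathrm dt<\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Under the assumptions of Theorem \ref{thm:acc},
\[
\sup_{t<T}\Big(\|(\rho,\bv,\vt)(t)\|_{W^{3,2}}+\|1/\rho(t)\|_{L^\infty}\Big)<\infty,
\]
and the solution extends as a strong solution beyond $T$.
\end{theorem}

For $\mathtt s=\infty$ the two assumptions can be merged into one.

\begin{corollary}\label{cor:main}
Let \eqref{eq:coeff} hold. If a strong solution on $[0,T)\times\T$ cannot be extended beyond $T$, then
\[
\limsup_{t\uparrow T}\|\nabla\log\vt(t)\|_{L^r}=\infty\qquad\text{for every }r>3 .
\]
\end{corollary}

\subsection{Interaction with a shell}
A strong solution of \eqref{eq:NSF}--\eqref{eq:shell} on $[0,T)$ has the regularity \eqref{eq:class} on the moving domain, with $\rho$ and $\vt$ again bounded from below on each $[0,T']$. We call it \emph{regular at the shell} if, for some $h>0$, the following holds on the layer
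\[
\mathcal L(t)=\{x\in\Omega_{\eta(t)}:\ \dist(x,\partial\Omega_{\eta(t)})<h\}.
\]
The functions $\bv$ and $1/\rho$ are bounded up to time $T$, and the norms in \eqref{eq:class}, taken over $\mathcal L(t)$, remain bounded as $T'\uparrow T$.

\begin{theorem}\label{thm:shell}
Let \eqref{eq:coeff} hold and let $(\rho,\bv,\vt,\eta)$ be a strong solution of \eqref{eq:NSF}--\eqref{eq:shell} on $[0,T)$ that is regular at the shell. If $\vt$ satisfies \ref{A1} and \ref{A2} on $\Omega_{\eta(t)}$, then
\[
\sup_{t<T}\Big(\|(\rho,\bv,\vt)(t)\|_{W^{3,2}(\Omega_{\eta(t)})}+\|1/\rho(t)\|_{L^\infty(\Omega_{\eta(t)})}\Big)<\infty .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[label={\rm(\alph*)}]
\item Theorem \ref{thm:shell} shows that hypotheses on density and velocity, such as those of \cite{BN}, are needed only in an arbitrarily thin layer along the shell. It does not exclude singularities on the shell. At a no-slip boundary the representation \eqref{eq:CZ} below is not available.
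\item The exponents $(\mathtt s,\mathtt r)=(1,\infty)$ give a criterion of Beale--Kato--Majda type for the temperature. Two-dimensional flows are included as a special case.
\item We do not know whether \ref{A2} can be omitted. Our proof also uses the positivity of the bulk viscosity $\lambda+\frac23\mu$ and of the initial density.
\end{enumerate}
\end{remark}

\section{The acceleration estimate}\label{sec:acc}

In this section we prove Theorem \ref{thm:acc}. Integrals are over $\T$ and $\|\cdot\|_q$ is the norm of $L^q(\T)$. Constants may depend on the coefficients, on the data in \ref{A1} and on the constants in Lemma \ref{lem:cav}, but never on $t$. The regularity \eqref{eq:class} justifies all computations for a.e.\ $t<T$.

\subsection{Preliminaries}
We set
\begin{gather*}
\nu=2\mu+\lambda,\qquad \ba=\dot\bv,\qquad d=\Div\bv,\qquad \bo=\curl\bv,\\
\Pi=p-\nu d,\qquad \sigma=\mathbb S(\nabla\bv):\nabla\bv,
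\end{gather*}
and denote the symmetric and antisymmetric parts of $\nabla\bv$ by $\mathbb D$ and $\mathbb W$. By \eqref{eq:coeff} and \ref{A1} we have $\sigma\sim|\mathbb D|^2$ and $p\sim\rho$. The equations become
\begin{align}
\dot\rho&=-\rho d,\label{eq:mass}\\
\rho\ba&=-\nabla\Pi-\mu\curl\bo,\label{eq:mom}\\
\rho\vt\dot s=c_v\rho\dot\vt+pd&=\kappa\Delta\vt+\sigma .\label{eq:heat}
\end{align}
We often use $\ddt\int\rho f=\int\rho\dot f$.

Let $\mathbb E$ be the symmetric gradient of the solenoidal part of $\bv$. By the Calder\'on--Zygmund theorem,
\begin{equation}\label{eq:Korn}
\|\mathbb E\|_q\lesssim\|\nabla\bv\|_q\lesssim\|\mathbb D\|_q,\qquad \|\mathbb D-\mathbb E\|_q\lesssim\|d\|_q\qquad(1<q<\infty).
\end{equation}
Taking the Helmholtz decomposition of \eqref{eq:mom} gives
\begin{equation}\label{eq:CZ}
(\nabla\Pi,\nabla\bo,\nabla\mathbb E)=\mathcal T(\rho\ba),
\end{equation}
where $\mathcal T$ is a fixed linear operator, bounded on $L^q$ for all $1<q<\infty$.

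We first show that no cavity of positive volume opens.

\begin{lemma}\label{lem:cav}
For every $\eps>0$ there is $C_\eps$ such that, for all $t<T$ and $f\in W^{1,2}(\T)$,
\[
\|f\|_2^2\le\eps\|\nabla f\|_2^2+C_\eps\int\rho(t)f^2 .
\]
In particular $\|f\|_6^2\lesssim\|\nabla f\|_2^2+\int\rho f^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:heat} we have $\ddt\int\rho s\ge\int\sigma/\vt$, and $\rho s\le c_v\rho\log\vt_++1$. Hence $d\in L^2((0,T)\times\T)$. The function $\beta(\rho)=\delta/(\delta+\rho)$ satisfies $0\le\beta-\rho\beta'\le2$, and $\ddt\int\beta(\rho)=\int(\beta-\rho\beta')d$. So for $t_0<t<T$,
\[
\tfrac12|\{\rho(t)<\delta\}|\le\int\beta(\rho(t_0))+2\int_{t_0}^T\|d\|_1\,\mathrm dt' .
\]
We choose $t_0$ close to $T$ and then $\delta$ small. Since $\rho$ has a positive lower bound on $[0,t_0]$, we find that $\sup_{t<T}|\{\rho(t)<\delta\}|\to0$ as $\delta\to0$. The claim follows from
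\[
\|f\|_2^2\le\delta^{-1}\int\rho f^2+C|\{\rho<\delta\}|^{2/3}\big(\|\nabla f\|_2^2+\|f\|_2^2\big).\qedhere
\]
\end{proof}

Next we introduce the auxiliary functions
\begin{equation}\label{eq:V}
V=\Pi-\nu c_v\frac{\dot\vt}{\vt}=p-\nu\dot s,\qquad
y=\Pi_-+\min\{\Pi_+,|\dot\vt|\},\qquad L=|\nabla\bv|+|\mathbb E|+y,
\end{equation}
where $f_\pm=\max\{\pm f,0\}$. Since $\Pi_-\le\nu|d|$ and $\Pi_+\le p+\nu|d|$, we have
\begin{equation}\label{eq:y}
|\Pi|\lesssim V_++y,\qquad y\le|\Pi|,\qquad y^4\lesssim d^4+\rho^2\dot\vt^2,\qquad |\nabla y|\le|\nabla\Pi|+|\nabla\dot\vt| .
\end{equation}
The quantity we want to bound is
\[
\sE=1+\int\big(\rho^3+|\nabla\bv|^3+|\nabla\vt|^3+\rho|\ba|^2+\rho\dot\vt^2\big).
\]
The dissipation terms are
\begin{gather*}
\sA=\int|\nabla\ba|^2,\qquad \sH=\int\big(|\nabla\dot\vt|^2+\dot\vt^2|\nabla\vt|^2+\dot\vt^2\sigma\big),\\
\sP=\int\rho^2(\dot\vt^2+\sigma),\qquad \sQ=\int|\nabla\bv|^4,\qquad
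\sS=\int\big(\rho\,(p^2-V_+^2)(p-V)+V_+^2\sigma\big).
\end{gather*}
Note that the integrand of $\sS$ is nonnegative. By \eqref{eq:heat},
\begin{equation}\label{eq:lap}
\|\kappa\Delta\vt+\sigma\|_2^2\lesssim\sP,\qquad \|\nabla\vt\|_6^2\lesssim\|\Delta\vt\|_2^2\lesssim\sP+\sQ .
\end{equation}
All terms caused by heat conduction will be bounded by the remainder
\begin{align*}
\sR&=\sR_0+\sH^{1/2}\sY^{1/2}+\sY,\\
\sR_0&=\int|\nabla\vt|\Big((|\Pi|+|\dot\vt|)\,\rho|\ba|+L\,(|\nabla\Pi|+|\nabla\mathbb E|)\Big),\\
\sY&=\int|\nabla\vt|^2\big(\Pi^2+\dot\vt^2+L^2+|\nabla\vt|^2\big).
\end{align*}

\subsection{A generalised entropy inequality}

\begin{lemma}\label{lem:ent}
There is $c>0$ such that $\ddt\int\rho e^{-2s}+c\,\sS\lesssim\sR$.
\end{lemma}

\begin{proof}
Let $n=2c_v+3$, so that $e^{-2s}=p^2\vt^{1-n}$. We write $p^2=(p^2-V_+^2)+V_+^2$. In the first part we use $\nu\dot s=p-V$, and in the second we use \eqref{eq:heat}. This gives
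\[
\ddt\int\rho e^{-2s}=-\frac2\nu\int\vt^{1-n}\rho\,(p^2-V_+^2)(p-V)-2\int\vt^{-n}V_+^2\sigma-2\kappa\int\vt^{-n}V_+^2\Delta\vt .
\]
The first two terms are bounded above by $-c\,\sS$. With $f=\vt^{-n}V_+$, the last one equals
\[
4\kappa\int f\,\nabla V\cdot\nabla\vt-2n\kappa\int\vt^{-n-1}V_+^2|\nabla\vt|^2\le4\kappa\int f\,\nabla V\cdot\nabla\vt .
\]
Since $f\lesssim|\Pi|+|\dot\vt|$, the part $\nabla V-\nabla\Pi=-\nu c_v\nabla(\dot\vt/\vt)$ contributes at most $C(\sH^{1/2}\sY^{1/2}+\sY)$. For the other part, \eqref{eq:mom} yields
\[
\int f\,\nabla\Pi\cdot\nabla\vt=-\int f\rho\ba\cdot\nabla\vt-\mu\int\bo\cdot(\nabla f\times\nabla\vt).
\]
The terms in $\nabla f$ that are parallel to $\nabla\vt$ drop out of the cross product, so $|\nabla f\times\nabla\vt|\lesssim(|\nabla\Pi|+|\nabla\dot\vt|)|\nabla\vt|$. As $|\bo|\lesssim L$, the right-hand side is at most $C(\sR_0+\sH^{1/2}\sY^{1/2})$.
\end{proof}

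The next lemma shows that $\sS$ controls the nonlinear terms. The temperature equation has also been used to estimate the velocity in \cite{FWZ}, there under a bound on the density.

\begin{lemma}\label{lem:PQ}
We have
\begin{equation}\label{eq:cube}
\int\rho|\dot\vt|^3\lesssim\sH+\sP ,
\end{equation}
and for every $\delta>0$ there is $C_\delta$ with
\begin{equation}\label{eq:PQ}
\sP+\sQ\le\delta\,\sH+C_\delta(\sS+\sR).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq:heat} with $\dot\vt|\dot\vt|$ gives
\[
c_v\int\rho|\dot\vt|^3\le2\kappa\int|\dot\vt||\nabla\vt||\nabla\dot\vt|+\int\dot\vt^2\sigma+\int\dot\vt^2p|d|\lesssim\sH+\sP ,
\]
which is \eqref{eq:cube}.

\smallskip\noindent\textbf{Step 1: The term $\sP$.}
Put $z=p-V=\nu(d+c_v\dot\vt/\vt)$. The product $(p^2-V_+^2)(p-V)$ equals $(p+V)z^2$ where $V\ge0$, and $p^2|z|$ where $V<0$. Therefore
\begin{equation}\label{eq:z}
\int\rho^2|z|\min\{|z|,\rho\}\lesssim\sS .
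\end{equation}
Let $\delta\in(0,1)$. We split the domain according to whether $|z|\le\rho/\delta$, and use \eqref{eq:cube} together with $\int\rho|d|^3\lesssim\sP+\sQ$. This gives
\[
\int\rho^2z^2\lesssim\delta^{-1}\sS+\delta\int\rho|z|^3\lesssim\delta^{-1}\sS+\delta(\sH+\sP+\sQ).
\]
Where $p\le2V$ we have $\rho^2\sigma\lesssim V_+^2\sigma$. Where $p>2V$ we have $z>p/2$, so that
\[
\rho^2\sigma\le\delta\sigma^2+\delta^{-1}\rho^4\lesssim\delta\sigma^2+\delta^{-1}\rho^2|z|\min\{|z|,\rho\}.
\]
Since $\dot\vt^2\lesssim z^2+\sigma$, we arrive at
\begin{equation}\label{eq:P}
\sP\lesssim\delta^{-1}\sS+\delta(\sH+\sP+\sQ),
\end{equation}
with an implicit constant independent of $\delta$.

\smallskip\noindent\textbf{Step 2: The term $\sQ$.}
We test \eqref{eq:heat} with $Y=y^2+|\mathbb E|^2$. By \eqref{eq:Korn} and \eqref{eq:y} we have $\|Y\|_2^2\lesssim\sP+\sQ$ and $|\nabla Y|\lesssim L(|\nabla\Pi|+|\nabla\mathbb E|+|\nabla\dot\vt|)$. So \eqref{eq:lap} yields
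\[
\int Y\sigma=\int Y(\kappa\Delta\vt+\sigma)+\kappa\int\nabla Y\cdot\nabla\vt\lesssim(\sP+\sQ)^{1/2}\sP^{1/2}+\sR .
\]
On the other hand, there are the pointwise bounds
\[
\nu^2d^4=(p-\Pi)^2d^2\lesssim(\rho^2+V_+^2+y^2)\sigma,\qquad
|\mathbb E|^4\lesssim|\mathbb E|^2\sigma+|\mathbb D-\mathbb E|^4 .
\]
Together with \eqref{eq:Korn} they give
\[
\sQ\lesssim\|\mathbb E\|_4^4+\|d\|_4^4\lesssim\sP+\sS+\int Y\sigma .
\]
By Young's inequality, $\sQ\lesssim\sP+\sS+\sR$. Inserting this in \eqref{eq:P} and taking $\delta$ small proves \eqref{eq:PQ}.
\end{proof}

\subsection{Estimates for the material derivatives}
We follow Hoff \cite{Ho}, with two changes. A corrector removes the term $\int\rho^2|\bo|^2$, which $\sS$ does not control. A weight $\vt^{-1/2}$ turns the cubic term in $\dot\vt$ into dissipation. Let
\[
\sE_1=\int\big(\rho|\ba|^2-p|\mathbb W|^2+|\nabla\bv|^3\big),\qquad
\sE_2=\int\big(c_v\rho\,\vt^{-1/2}\dot\vt^2+|\nabla\vt|^3\big).
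\]

\begin{lemma}\label{lem:Hoff}
There is $c>0$ such that
\[
\ddt\sE_1+c\,\sA\lesssim\sP+\sQ,\qquad
\ddt\sE_2+c\,\sH\lesssim\sA+\sP+\sQ+\sR .
\]
\end{lemma}

\begin{proof}
We use the convention $(\nabla\bv)_{ij}=\partial_jv_i$. Then $(\nabla\bv)\dot{}=\nabla\ba-(\nabla\bv)^2$, and $\dot p+pd=\rho\dot\vt$.

\smallskip\noindent\textbf{Step 1: The momentum equation.}
Applying the operator $f\mapsto\partial_tf+\Div(f\bv)$ to $\rho\ba=\Div\boldsymbol\tau$ gives
\[
\rho\dot\ba=\Div\big(\dot{\boldsymbol\tau}+d\,\boldsymbol\tau-\boldsymbol\tau\nabla\bv^\intercal\big)
=\Div\big(\mathbb S(\nabla\ba)-\rho\dot\vt\,\mathbb I+p\mathbb D-p\mathbb W+\mathbb G\big),
\]
where $|\mathbb G|\lesssim|\nabla\bv|^2$. Testing with $\ba$, we obtain
\[
\frac12\ddt\int\rho|\ba|^2+\mu\sA\le\int p\,\mathbb W:\nabla\ba+C(\sP+\sQ)^{1/2}\sA^{1/2}.
\]
The matrices $\mathbb D^2$ and $\mathbb W^2$ are symmetric, so
\[
\mathbb W:\nabla\ba=\mathbb W:\dot{\mathbb W}+\mathbb W:(\mathbb D\mathbb W+\mathbb W\mathbb D).
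\]
Consequently,
\[
\int p\,\mathbb W:\nabla\ba\le\frac12\ddt\int p|\mathbb W|^2+C\int\rho(|\dot\vt|+|\mathbb D|)|\mathbb W|^2
\le\frac12\ddt\int p|\mathbb W|^2+C(\sP+\sQ).
\]
Moreover $\ddt\int|\nabla\bv|^3\lesssim\sQ^{1/2}\sA^{1/2}+\sQ$. The first claim follows from Young's inequality.

\smallskip\noindent\textbf{Step 2: The internal energy equation.}
The same operator applied to \eqref{eq:heat} gives
\[
c_v\rho\ddot\vt=\kappa\Div\big(\nabla\dot\vt+d\,\nabla\vt-2\mathbb D\nabla\vt\big)+J,
\]
where
\[
J=2\,\mathbb S(\nabla\bv):\big(\nabla\ba-(\nabla\bv)^2\big)+\sigma d-\rho\dot\vt d-p\big(\Div\ba-\operatorname{tr}((\nabla\bv)^2)\big).
\]
Hence $|J|\lesssim(|\mathbb D|+\rho)(|\nabla\ba|+|\nabla\bv|^2)+\rho|\dot\vt||d|$, and
\[
\int|\dot\vt||J|\lesssim(\sH+\sP)^{1/2}(\sA+\sQ)^{1/2}+\sH^{1/2}\sP^{1/2}.
\]
Let $g=g(\vt)=\vt^{-1/2}$. Using \eqref{eq:heat} once more, we have
\[
\frac{c_v}2\ddt\int\rho g\dot\vt^2=\int g\dot\vt\,c_v\rho\ddot\vt+\frac12\int g'\dot\vt^2(\kappa\Delta\vt+\sigma-pd).
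\]
We integrate by parts in both terms and obtain
\begin{multline*}
\frac{c_v}2\ddt\int\rho g\dot\vt^2+\kappa\int\Big(g|\nabla\dot\vt|^2+2g'\dot\vt\,\nabla\vt\cdot\nabla\dot\vt+\tfrac12g''\dot\vt^2|\nabla\vt|^2\Big)-\frac12\int g'\dot\vt^2\sigma\\
\lesssim\sH^{1/2}\sY^{1/2}+\int|\dot\vt||J|+\sH^{1/2}\sP^{1/2}.
\end{multline*}
Here $g'<0$ and $gg''=3(g')^2>2(g')^2$, so the two dissipative integrals on the left together dominate $c\,\sH$. Finally,
\[
\ddt\int|\nabla\vt|^3\lesssim\int|\nabla\vt|^2\big(|\nabla\dot\vt|+|\nabla\bv||\nabla\vt|\big)\lesssim\sR .
\]
Young's inequality gives the second claim.
\end{proof}

\subsection{A Sobolev bound for the pressure}
The terms above do not control $\|\nabla\Pi\|_2$, which is of the size of $\|\rho\ba\|_2$. We therefore damp the region where the acceleration exceeds $\Pi$. Define
\[
w=\frac{\Pi_+}{(\Pi_+^2+|\ba|^2)^{1/2}},\qquad m=w|\ba|,\qquad P=w\,\Pi_+,\qquad \sB=\int\Pi_+^2m^2 ,
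\]
with $w=0$ where $\Pi\le0$. Then
\begin{equation}\label{eq:m}
m\le\min\{\Pi_+,|\ba|\}\le\sqrt2\,m,\qquad \Pi_+^2=P^2+m^2 .
\end{equation}
Since $\rho\lesssim\Pi_++|d|$ and $\Pi^2d^2\lesssim\rho^2d^2+d^4$, we also have
\begin{equation}\label{eq:rm}
\|m\|_4^4\le\sB,\qquad \|\rho m\|_2^2\lesssim\sB+\sP+\sQ .
\end{equation}

\begin{lemma}\label{lem:press}
There is $c>0$ such that
\begin{align}
\|w\nabla\Pi\|_2^2+\|\nabla P\|_2^2&\lesssim\sA+\sB+\sP+\sQ,\label{eq:gradP}\\
-\ddt\int p^2d+c\,\sB&\lesssim\sA+\sP+\sQ .\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
The functions of $(\Pi,\ba)$ that we differentiate are locally Lipschitz and of class $C^1$ away from the origin, so the chain rule applies.

\smallskip\noindent\textbf{Step 1: Proof of \eqref{eq:gradP}.}
Let $\varphi=w^2\Pi_+$. A computation gives
\[
w^2\le\partial_\Pi\varphi\le3w^2,\qquad |\partial_\ba\varphi|\le2w^3,\qquad |\partial_\Pi P|\le2w,\qquad|\partial_\ba P|\le1 .
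\]
Testing \eqref{eq:mom} with $\nabla\varphi$ removes the vorticity, so $\int\nabla\Pi\cdot\nabla\varphi=-\int\rho\ba\cdot\nabla\varphi$. Since $w\rho|\ba|=\rho m$, this implies
\[
\|w\nabla\Pi\|_2^2\le3\|\rho m\|_2\|w\nabla\Pi\|_2+2\sA^{1/2}\big(\|w\nabla\Pi\|_2+\|\rho m\|_2\big).
\]
Now \eqref{eq:gradP} follows from \eqref{eq:rm} and $|\nabla P|\le2w|\nabla\Pi|+|\nabla\ba|$.

\smallskip\noindent\textbf{Step 2: Proof of \eqref{eq:B}.}
We test \eqref{eq:mom} with $\boldsymbol\xi=\varphi\,\ba$:
\begin{equation}\label{eq:test}
\int\rho\,\Pi_+m^2=-\int\boldsymbol\xi\cdot\nabla\Pi-\mu\int\bo\cdot\curl\boldsymbol\xi .
\end{equation}
For the left-hand side we use $\Pi_+\le\vt_+\rho+\nu|d|$ and $m\le\Pi_+$, which give
\[
\sB\le\vt_+\int\rho\,\Pi_+m^2+C\,\sB^{1/2}(\sP+\sQ)^{1/2}.
\]
For the vorticity term we use $|\nabla\boldsymbol\xi|\lesssim m\,w|\nabla\Pi|+(p+|d|)|\nabla\ba|$. By \eqref{eq:rm} and \eqref{eq:gradP},
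\[
\Big|\int\bo\cdot\curl\boldsymbol\xi\Big|\lesssim\sQ^{1/4}\sB^{1/4}(\sA+\sB+\sP+\sQ)^{1/2}+\big(\|p\,\bo\|_2+\sQ^{1/2}\big)\sA^{1/2}.
\]
To treat the remaining term, put
\[
\Phi(\Pi,\ba)=\int_0^{\Pi_+}\frac{r^3}{r^2+|\ba|^2}\,\mathrm dr .
\]
Then $\partial_\Pi\Phi=\varphi$, and
\[
\big|\Phi-\tfrac12\Pi_+^2\big|+|\ba||\partial_\ba\Phi|\le3\int_0^{\Pi_+}\frac{r|\ba|^2}{r^2+|\ba|^2}\,\mathrm dr\lesssim\Pi_+m .
\]
Also $|\Pi_+^2-p^2|\lesssim\rho|d|+d^2$. The identity $\int\Div(\Phi\,\ba)=0$ therefore yields
\[
-\int\boldsymbol\xi\cdot\nabla\Pi\le\frac12\int p^2\Div\ba+C(\sB+\sP+\sQ)^{1/2}\sA^{1/2}.
\]
Finally, $\Div\ba=\dot d+|\mathbb D|^2-\frac12|\bo|^2$ and $|\dot p|\lesssim\rho(|\dot\vt|+|d|)$, so
\[
\int p^2\Div\ba\le\ddt\int p^2d-\frac12\|p\,\bo\|_2^2+C\sP .
\]
We insert these bounds in \eqref{eq:test}. The term $\|p\,\bo\|_2^2$ has the favourable sign, and it absorbs $\|p\,\bo\|_2\sA^{1/2}$ up to a multiple of $\sA$. Young's inequality gives \eqref{eq:B}.
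\end{proof}

\subsection{The remainder}
Let $\sD=\sA+\sB+\sH+\sP+\sQ$. The next lemma is the only place where \ref{A2} and the equicontinuity in \ref{A1} are used.

\begin{lemma}\label{lem:rem}
For every $\delta>0$ there is $b_\delta\in L^1(0,T)$ such that $\sR\le\delta\,\sD+b_\delta\,\sE$.
\end{lemma}

\begin{proof}
Put $\sX=\sD+\sE$ and $L'=L+m$. From Lemma \ref{lem:cav} and \eqref{eq:Korn}, \eqref{eq:y}, \eqref{eq:lap}, \eqref{eq:m}--\eqref{eq:gradP} we collect
\begin{gather*}
\|\ba\|_6+\|P\|_6+\|\nabla\vt\|_6+\|\rho m\|_2\lesssim\sX^{1/2},\qquad \|L'\|_4\lesssim\sX^{1/4},\\
\|L'\|_3+\|\Pi\|_3+\|\nabla\vt\|_3\lesssim\sE^{1/3},\qquad |\Pi|\le P+L' .
\end{gather*}
Fix $\eps\in(0,1)$, take $b$ from \eqref{eq:split} and set $G=|\nabla\vt|\mathbf 1_{\{|\nabla\vt|>b\}}$. Then
\[
|\nabla\vt|\le b+G,\qquad \|G\|_3\le\eps,\qquad \|G\|_4\le\|G\|_3^{1/2}\|G\|_6^{1/2}\lesssim\eps^{1/2}\sX^{1/4}.
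\]
The implicit constants below do not depend on $\eps$.

\smallskip\noindent\textbf{Step 1: The term $\sR_0$.}
We have $\|\rho\ba\|_{3/2}\le\|\sqrt\rho\|_6\|\sqrt\rho\,\ba\|_2\le\sE^{2/3}$. By \eqref{eq:CZ}, the contribution of $b$ to $\sR_0$ is at most
\[
b\,\big\|\sqrt\rho\,(|\Pi|+|\dot\vt|)\big\|_2\|\sqrt\rho\,\ba\|_2+Cb\,\|L\|_3\|\rho\ba\|_{3/2}\lesssim b\,\sE .
\]
For the contribution of $G$ we split $\rho\ba=\mathbf F_1+\mathbf F_2$, where $\mathbf F_1=\rho\ba\,\mathbf 1_{\{|\ba|\le\Pi\}}$. By \eqref{eq:m}, $|\mathbf F_1|\lesssim\rho m$. On the set $\{|\ba|>\Pi\}$ we have $\Pi_+\lesssim m$, and hence $\rho+|\Pi|\lesssim L'$. So
\[
\|\mathbf F_1\|_2\lesssim\sX^{1/2},\qquad \|\mathbf F_2\|_{12/5}\lesssim\|L'\|_4\|\ba\|_6\lesssim\sX^{3/4},
\]
and $\mathcal T\mathbf F_1$ and $\mathcal T\mathbf F_2$ obey the same bounds. By H\"older's inequality, the contribution of $G$ is at most a constant times
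\[
\|G\|_3\|\rho\dot\vt\|_2\|\ba\|_6+\|G\|_3\|P\|_6\|\mathbf F_1\|_2+\|G\|_4\|L'\|_4\|\mathbf F_1\|_2+\|G\|_3\|L'\|_4\|\mathbf F_2\|_{12/5}.
\]
Therefore $\sR_0\lesssim\eps^{1/2}\sX+b\,\sE$.

\smallskip\noindent\textbf{Step 2: The term $\sY$.}
Splitting the domain at $|\nabla\vt|=b$ gives
\[
\int|\nabla\vt|^2\big(\Pi^2+L^2+|\nabla\vt|^2\big)\lesssim b\,\sE+\|G\|_3^2\big(\|P\|_6^2+\|\nabla\vt\|_6^2\big)+\|G\|_4^2\|L'\|_4^2\lesssim b\,\sE+\eps\,\sX .
\]
It remains to bound $\int\dot\vt^2|\nabla\vt|^2$. By \ref{A1} there is a spatial mollification $\tilde\vt$ of $\vt$, at a scale independent of $t$, with $|\vt-\tilde\vt|\le\eps$ and $|\nabla\tilde\vt|\le C_\eps$. Integrating by parts, we get
\[
\int\dot\vt^2|\nabla\vt|^2=\int\dot\vt^2\,\nabla\vt\cdot\nabla\tilde\vt-\int(\vt-\tilde\vt)\big(2\dot\vt\,\nabla\dot\vt\cdot\nabla\vt+\dot\vt^2\Delta\vt\big).
\]
The first term is at most $C_\eps\sH^{1/2}\|\dot\vt\|_2$, which by Lemma \ref{lem:cav} is at most $\eps\sH+C_\eps\sE$ with a larger $C_\eps$. In the second we use $|\Delta\vt|\lesssim\rho|\dot\vt|+\rho|d|+\sigma$ and \eqref{eq:cube}, and obtain the bound $C\eps(\sH+\sP)$. Thus
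\[
\sY\lesssim\eps\,\sX+(b+C_\eps)\sE .
\]
Since $\sH^{1/2}\sY^{1/2}\le\eps^{1/2}\sH+\eps^{-1/2}\sY$, the lemma follows by taking $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
By Lemma \ref{lem:Hoff} and \eqref{eq:B}, we can fix $N_1\ge1$ and $c_1>0$ such that $\sE_*=N_1\sE_1+\sE_2-\int p^2d$ satisfies
\[
\ddt\sE_*+2c_1\sD\le C(\sP+\sQ+\sR).
\]
We apply \eqref{eq:PQ} with a small $\delta$ and then add a large multiple $N_0$ of the inequality in Lemma \ref{lem:ent}. For
\[
\mathsf F=1+N_0\int\rho e^{-2s}+\sE_*
\]
this gives
\[
\ddt\mathsf F+c_1\sD\le C\,\sR .
\]
By Young's inequality, $N_1p|\mathbb W|^2+p^2|d|\le\frac12|\nabla\bv|^3+C\rho^3$, and $\rho e^{-2s}\sim\rho^3$. So $\mathsf F\sim\sE$ once $N_0$ is large enough. With all constants now fixed, Lemma \ref{lem:rem} yields
\begin{equation}\label{eq:final}
\ddt\mathsf F+\frac{c_1}2\sD\le b_*(t)\,\mathsf F,\qquad b_*\in L^1(0,T).
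\end{equation}
Gr\"onwall's lemma and \eqref{eq:lap} complete the proof.
\end{proof}

\section{Conditional regularity}\label{sec:cond}

\subsection{Bounds for the density}
Under the assumptions of Theorem \ref{thm:main}, Theorem \ref{thm:acc} and Lemma \ref{lem:cav} show that
\[
k:=e+\|\ba\|_6+\|\dot\vt\|_6+\|\nabla\vt\|_6\in L^2(0,T),
\]
and that $\|\rho\|_3$ and $\|\Pi\|_3$ are bounded in time. Let $M(t)=\max\rho(t)$. By \eqref{eq:CZ},
\[
\|\Pi\|_6\lesssim1+\|\rho\|_3\|\ba\|_6\lesssim k,\qquad \|\nabla\Pi\|_6\lesssim Mk .
\]
The Gagliardo--Nirenberg inequality then gives $\|\Pi\|_\infty\lesssim(1+M)^{1/2}k$. Equation \eqref{eq:mass} reads $\nu\dot\rho=\rho(\Pi-p)$. As $\rho$ is of class $C^1$, the function $M$ is locally Lipschitz, and we may evaluate this equation at a maximum point. For a.e.\ $t$ we obtain
\[
\nu\,\ddt\log M\le C(1+M)^{1/2}k-\vt_-M\le Ck^2 .
\]
Hence \emph{the density is bounded on $[0,T)\times\T$}.

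The rest of the argument is of a standard kind, see \cite{SWZ,HLW}. From \eqref{eq:CZ} we now get
\[
\|d\|_\infty+\|\bo\|_\infty\lesssim k,\qquad \|\nabla^2\bv\|_6\lesssim k+\|\nabla\rho\|_6 .
\]
In particular $1/\rho$ is bounded, by \eqref{eq:mass}. We use the logarithmic inequality of Beale, Kato and Majda \cite{BKM} in the form
\[
\|\nabla\bv\|_\infty\lesssim1+\|\nabla\bv\|_2+\big(\|d\|_\infty+\|\bo\|_\infty\big)\log\big(e+\|\nabla^2\bv\|_6\big).
\]
Since $\ddt\|\nabla\rho\|_6\lesssim\|\nabla\bv\|_\infty\|\nabla\rho\|_6+\|\nabla^2\bv\|_6$, it follows that
\[
\ddt\log\big(e+\|\nabla\rho\|_6\big)\lesssim k\log k+k\log\big(e+\|\nabla\rho\|_6\big).
\]
So $\nabla\rho\in L^\infty(0,T;L^6)$. The kinetic energy is bounded, which controls $\|\bv\|_2$. Elliptic estimates for \eqref{eq:mom}, and then for \eqref{eq:heat}, give
\begin{equation}\label{eq:low}
\rho,\ 1/\rho\in L^\infty(0,T;W^{1,6}),\qquad \mathbf U:=(\bv,\vt)\in L^\infty(0,T;W^{2,2})\cap L^2(0,T;W^{2,6}).
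\end{equation}

\subsection{Higher order estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write the last two equations of \eqref{eq:NSF} as $\partial_t\mathbf U=\rho^{-1}\mathcal A\mathbf U+\mathbf G$, where
\begin{align*}
\mathcal A\mathbf U&=\big(\Div\mathbb S(\nabla\bv),\ c_v^{-1}\kappa\Delta\vt\big),\\
\mathbf G&=-\bv\cdot\nabla\mathbf U+\big(-\nabla\vt-\vt\nabla\log\rho,\ c_v^{-1}(\sigma/\rho-\vt d)\big).
\end{align*}
Let $Z=1+\|\rho\|_{W^{3,2}}+\|\mathbf U\|_{W^{3,2}}$ and $k_1=1+\|\mathbf U\|_{W^{2,6}}$, so that $k_1\in L^2(0,T)$. By \eqref{eq:low} and the usual product and composition estimates, $\|\mathbf G\|_{W^{2,2}}\lesssim k_1Z$. For $|\beta|=2$ we also have
\[
\big\|[\partial^\beta,\rho^{-1}]\mathcal A\mathbf U\big\|_2\lesssim\|\nabla\rho^{-1}\|_6\|\nabla^3\mathbf U\|_3+\|\nabla^2\rho^{-1}\|_3\|\nabla^2\mathbf U\|_6\lesssim\|\nabla^3\mathbf U\|_3+k_1Z .
\]
We apply $\partial^\beta$ to the equation, test with $-\mathcal A\partial^\beta\mathbf U$ and sum over $\beta$. Using $\|\nabla^3\mathbf U\|_3\le\eps\|\nabla^4\mathbf U\|_2+C_\eps Z$, we find
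\[
\ddt\sum_{|\beta|=2}\int(-\mathcal A\partial^\beta\mathbf U)\cdot\partial^\beta\mathbf U+c\|\nabla^4\mathbf U\|_2^2\lesssim k_1^2Z^2 ,
\]
and the sum on the left is equivalent to $\|\nabla^3\mathbf U\|_2^2$. The continuity equation gives
\begin{align*}
\ddt\|\nabla^3\rho\|_2&\lesssim\|\nabla\bv\|_\infty\|\nabla^3\rho\|_2+\|\nabla^2\bv\|_6\|\nabla^2\rho\|_3+\|\nabla^3\bv\|_3\|\nabla\rho\|_6+\|\nabla^4\bv\|_2\\
&\lesssim k_1Z+\|\nabla^4\mathbf U\|_2 .
\end{align*}
By Gr\"onwall's lemma, $Z$ is bounded on $[0,T)$. Since $\rho$ and $\vt$ are bounded from below, the local theory applied at a time close to $T$ extends the solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $\nabla\log\vt\in L^\infty(0,T;L^r)$ for some $r>3$. Then $\log\vt(t,\cdot)$ is H\"older continuous with bounded oscillation, uniformly in $t$. Conservation of mass and energy bounds $\min\vt(t)$ from above. Since the total entropy does not decrease,
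\[
c_v\int\rho\log\vt\ge\int(\rho s)(0)+\int\rho\log\rho\ge-C,
\]
which bounds $\max\vt(t)$ from below. Hence \ref{A1} holds, and \ref{A2} holds with $(\mathtt s,\mathtt r)=(\infty,r)$. By Theorem \ref{thm:main} the solution extends, a contradiction.
\end{proof}

\subsection{The fluid-structure problem}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
We reduce the claim to the periodic case with source terms that are supported where the solution is already known to be regular.

\smallskip\noindent\textbf{Step 1: Extension to a torus.}
Choose $t_0<T$ such that $(T-t_0)|\bv|<h/20$ in the layer. As the shell moves with the fluid, it travels less than $h/20$ during $(t_0,T)$. Put
\[
\mathcal O_j=\{x\in\Omega_{\eta(t_0)}:\ \dist(x,\partial\Omega_{\eta(t_0)})>jh/10\},\qquad j=1,\dots,9 .
\]
For $t_0\le t<T$ we then have $\mathcal O_1\subset\Omega_{\eta(t)}$ and $\Omega_{\eta(t)}\setminus\mathcal O_9\subset\mathcal L(t)$.

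Take $\chi\in C_c^\infty(\mathcal O_1)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal O_2$. On a large torus, define
\[
\tilde\bv=\chi\bv,\qquad \tilde\vt=1+\chi(\vt-1),
\]
and let $\tilde\rho$ solve the continuity equation with velocity $\tilde\bv$ and $\tilde\rho(t_0)=1+\chi(\rho(t_0)-1)$. The temperature $\tilde\vt$ satisfies \ref{A1} and \ref{A2}.

A particle that lies in $\mathcal O_3$ has stayed in $\mathcal O_2$ since time $t_0$, so $\tilde\rho=\rho$ in $\mathcal O_3$. A particle outside $\mathcal O_7$ has stayed outside $\mathcal O_8$, where $\tilde\bv$ is regular up to time $T$. Thus, outside $\mathcal O_6$, the extended triple satisfies \eqref{eq:class} up to time $T$, and $1/\tilde\rho$ is bounded there. It follows that the triple solves \eqref{eq:NSF} on $[t_0,T)\times\T$ with an additional force $\mathbf f_1$ and heat source $f_2$. Both vanish in $\mathcal O_3$, and
\[
\mathbf f_1,\ f_2\in L^2(t_0,T;W^{2,2})\cap W^{1,2}(t_0,T;L^2)\subset L^\infty(t_0,T;L^6).
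\]

\smallskip\noindent\textbf{Step 2: The source terms.}
We drop the tildes. The sources enter the proof of Theorem \ref{thm:acc} in three ways.
\begin{itemize}
\item Each identity obtained with a local test function acquires an integral over $\T\setminus\mathcal O_3$. On that set $\rho$, $1/\rho$, $\nabla\bv$ and $\nabla\vt$ are bounded, the functions $\ba$, $\dot\vt$, $\mathbf f_1$, $f_2$ lie in $L^\infty_tL^6_x$, and the first derivatives of these four functions lie in $L^2_{t,x}$. The additional integrals are therefore integrable in time. This includes the balances of energy and entropy.
\item The only nonlocal test function is $|\mathbb E|^2$ in Lemma \ref{lem:PQ}. It adds the term $\int|\mathbb E|^2|f_2|\lesssim\sE$.
\item In \eqref{eq:CZ} the field $\rho\ba$ is replaced by $\rho\ba-\mathbf f_1$. This adds at most $C\|\nabla\vt\|_3\|L\|_3\|\mathbf f_1\|_3\lesssim\sE$ to $\sR_0$. In addition, a constant has to be added on the right-hand sides of \eqref{eq:lap} and \eqref{eq:gradP}.
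\end{itemize}
Since $\sE\ge1$, inequality \eqref{eq:final} remains true on $(t_0,T)$ with a different $b_*\in L^1$. In the proof of Theorem \ref{thm:main}, the elliptic estimates acquire the bounded terms $\|\mathbf f_1\|_6$ and $\|f_2\|_6$, and the $W^{3,2}$-estimate acquires the integrable term $\|(\mathbf f_1,f_2)/\rho\|_{W^{2,2}}^2$.

The extended triple is therefore bounded in $W^{3,2}$, and its density is bounded from below. It coincides with the original solution in $\mathcal O_3$, and the rest of $\Omega_{\eta(t)}$ lies in the layer $\mathcal L(t)$.
\end{proof}

\end{document}
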